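\documentclass{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Hall}{\mathrm{Hall}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the classification of inherited conics in Hall planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokhuis, Kov\'acs, Nagy and Sz\H onyi completed the list of the conics of
$\PG(2,q^2)$ that are still arcs after derivation, and counted the long secants
of the others. We give a short, self-contained proof of the classification and
of these counts. The main tool is a map from the derivation set to the $(q+1)$st
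roots of unity, whose fibres describe the new lines through a point of the conic.
Summing its values replaces both the Hasse--Weil bound and the theorem of Glynn
and Steinke. The same map gives the number of $3$-secants, also in the case that
was left open.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A point set of a projective plane is an \emph{arc} if it has at most two points
on every line, and an \emph{oval} if, in addition, its size exceeds the order of
the plane by one. The Hall plane $\Hall(q^2)$ arises from $\PG(2,q^2)$ by
replacing the affine lines through the points of a Baer subline $D$ of the line
at infinity. The affine points do not change, so one may ask whether the affine
part $K_0$ of a conic $K$ is an arc of the new plane.

Parabolas were settled by Korchm\'aros \cite{K}, O'Keefe and Pascasio \cite{OP},
O'Keefe, Pascasio and Penttila \cite{OPP}, and Glynn and Steinke \cite{GS}.
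Hyperbolas with two points in $D$ were treated in \cite{Sz,OP}; for even $q$ see
also Cherowitzo \cite{Ch}. Barwick and Marshall \cite{BM} gave a criterion in
terms of the equation of $K$. The remaining cases are due to Blokhuis, Kov\'acs,
Nagy and Sz\H onyi \cite{BKNS}. Their paper states the answer case by case.
Collected in one statement, with the small values of $q$ included, it reads as
follows.

\begin{theorem}\label{main}
Let $K$ be a conic of $\PG(2,q^2)$, $q\ge3$. Then $K_0$ is an arc of
$\Hall(q^2)$ if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $q$ is even, $K$ is a parabola, and $D$ contains exactly one of its
infinite point and its nucleus.
\item $q$ is an even square, and $K$ is a parabola whose infinite point and
nucleus are conjugate with respect to $D$.
\item $q$ is odd, $K$ is a hyperbola whose infinite points both lie in $D$ or
are conjugate with respect to $D$, and every point of $D\setminus K$ is internal.
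\item $q=3$, $K$ is a hyperbola meeting $D$, and $D$ has exactly two external
points.
\end{enumerate}
\end{theorem}

The proof in \cite{BKNS} quotes the four papers on parabolas, together with
theorems of Segre and Korchm\'aros on inscribed triangles. It then applies the
Hasse--Weil bound to a curve of genus one, and adds an orbit count for ellipses.
The recent work of Barwick, Hui and Jackson on Andr\'e planes \cite{BHJ1,BHJ2}
quotes the classification and uses the same theorems on triangles.

Our proof, in Sections \ref{facts}--\ref{central}, uses none of these results.
Collinear triples are counted with the classical group law of the conic. The two
hard cases are the existence of an external point in $D$ and the parabolas of
Glynn and Steinke. Both are reduced to the fact that the $(q+1)$st roots of unity
have sum zero. Testing a permutation by such a sum is the first step of Hermite's
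criterion; Hou \cite{Hou} used power sums in this way for rational functions of
degree three.

Section \ref{secants} recovers the intersection numbers found in \cite{BKNS}.
There they come from three separate computations: a double count over all
parabolas, a resultant and a cubic equation, and a normal form with trace
conditions. Here they are instances of one formula, which also answers
\cite[Question 8.3]{BKNS}. We do not discuss the completeness or the equivalence
of the inherited arcs, for which \cite{BKNS} refers to earlier work.

All conics are irreducible, and $q\ge 3$ throughout.

\section{The Hall plane}

Put $F=\GF(q)$, $E=\GF(q^2)$ and $U=\{z\in E\mid z^{q+1}=1\}$. \emph{Conjugation}
is the map $x\mapsto\bar x=x^q$, applied to coordinates of points and to
coefficients of forms. The map $x\mapsto x^{q-1}$ induces an isomorphism
$E^*/F^*\to U$, and
\begin{equation}\label{sum}
\sum_{z\in U}z^j=0\qquad\text{unless $q+1$ divides $j$.}
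\end{equation}

We choose coordinates so that $D\subset\ell_\infty$ consists of the directions of
the nonzero vectors of $F^2$, and represent each point of $D$ by one such vector.
The affine points of $\Hall(q^2)$ are the elements of $E^2$. Its \emph{old lines}
are the lines of $\AG(2,q^2)$ with direction outside $D$, and its \emph{new lines}
are the sets $P+\lambda F^2$ with $P\in E^2$, $\lambda\in E^*$. The new lines
through $P$ are thus indexed by $\lambda^{q-1}\in U$. Only a new line can contain
three points of $K_0$. If $K_0$ is an arc, then it stays one when the infinite
points of $K$ outside $D$ are added. In particular, conjugate infinite points in
Theorem \ref{main}(c) give an oval.

Call a binary form over $E$ \emph{rational} if it is a scalar multiple of a form
over $F$. We record three facts of linear algebra.
\begin{enumerate}
\item[(H1)] The vertices of a triangle of $\AG(2,q^2)$ lie on a new line if and
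only if all three sides have their direction in $D$. Indeed, if two sides are
$\lambda d$ and $\mu e$ with distinct $d,e\in D$, then the direction of
$\lambda d-\mu e$ is in $D$ exactly when $\lambda/\mu\in F$.
\item[(H2)] Let $M\neq0$ be a linear form. If $M$ is rational, it has one zero in
$D$, and $M(d)^{q-1}$ is constant on the rest of $D$. Otherwise $M$ is an
$F$-linear bijection $F^2\to E$, so $d\mapsto M(d)^{q-1}$ is a bijection $D\to U$.
\item[(H3)] By interpolation, a quadratic form is rational if and only if its
values at three given points of $D$ lie in a common set $\lambda F$.
\end{enumerate}

\section{Two facts about conics}\label{facts}

Let $f=0$ be the affine equation of $K$, and let $Q$ be the quadratic part of $f$.
The zeros of $Q$ are the infinite points of $K$; there are none for an
\emph{ellipse}, one for a \emph{parabola} and two for a \emph{hyperbola}. Since
binary quadratic forms over $F$ split over $E$, the form $Q$ is rational precisely
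when $K$ is a parabola meeting $D$, or a hyperbola whose infinite points are both
in $D$ or conjugate. An ellipse or a hyperbola can be translated to have equation
$Q=1$, after scaling $f$. Translations preserve the Hall plane.

The first fact is the well-known group law, see for example \cite{Lem}.

\begin{lemma}\label{group}
The sets $K_0$ and $\ell_\infty\setminus K$ can both be labelled bijectively by an
abelian group $(G,\oplus)$ so that the line joining $A,B\in K_0$ (the tangent, if
$A=B$) has direction $A\oplus B$. The group is $(E,+)$ for a parabola, cyclic of
order $q^2-1$ for a hyperbola, and cyclic of order $q^2+1$ for an ellipse.
\end{lemma}

\begin{proof}
The statement does not involve $D$, so any affine coordinates may be used. The line
joining the points with abscissae $u,v$ has slope $u+v$ on the parabola $Y=X^2$,
and slope $-1/(uv)$ on the hyperbola $XY=1$. For an ellipse $Q=1$ we have
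$Q=\xi^{q^2+1}$ with an $E$-linear bijection $\xi\colon E^2\to\GF(q^4)$. In the
coordinates $X=\xi$, $Y=\xi^{q^2}$ the equation is again $XY=1$. Now both the
abscissae of the points and the slopes of the directions run through the
$(q^2+1)$st roots of unity.
\end{proof}

The second fact describes $K_0$ as seen from one of its points $P$. For
$V\in E^2$ write $f(P+V)=L_P(V)+Q(V)$. The zero of the linear form $L_P$ is the
direction of the tangent at $P$. Put $D_P=\{d\in D\mid L_P(d)Q(d)\ne0\}$ and
\[
\varphi_P\colon D_P\to U,\qquad
\varphi_P(d)=\left(\frac{L_P(d)}{Q(d)}\right)^{q-1}.
\]

\begin{lemma}\label{proj}
The new line $P+\lambda F^2$ contains exactly $1+|\varphi_P^{-1}(\lambda^{q-1})|$
points of $K_0$. Hence $K_0$ is an arc if and only if $\varphi_P$ is injective for
every $P\in K_0$.
\end{lemma}

\begin{proof}
The points of this line other than $P$ are the points $P+\mu d$ with $d\in D$ and
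$\mu^{q-1}=\lambda^{q-1}$. Such a point is on $K$ if and only if
$L_P(d)+\mu Q(d)=0$. As $K$ contains no line, $L_P(d)$ and $Q(d)$ are not both zero.
So the condition says that $d\in D_P$ and $\mu=-L_P(d)/Q(d)$.
\end{proof}

\section{The number of collinear triples}

Let $T$ be the number of triples of $K_0$ that are collinear in the Hall plane, and
put $n=|D\setminus K|\ge q-1$. For $g\in\ell_\infty\setminus K$ let $\tau(g)$ be the
number of points of $K_0$ whose tangent has direction $g$. By Lemma \ref{group},
this is the number of solutions of $S\oplus S=g$.

If $q$ is odd and $K$ is not a parabola, then $G$ is cyclic of even order. So
$\tau=2$ on the subgroup of index two, whose points are \emph{external}, and
$\tau=0$ on the other coset, whose points are \emph{internal}. In this case $s$
denotes the number of external points in $D$.

The next formulas were obtained in \cite{BKNS} by counting triangles with
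prescribed directions, using the theorem of Segre and Korchm\'aros \cite{SK} and a
refinement by Korchm\'aros. We make the same count directly in $G$.

\begin{proposition}\label{triples}
\begin{enumerate}[(a)]
\item If $q$ is odd and $K$ is a parabola, or if $q$ is even and $K$ is not a
parabola, then $T=\binom n3>0$.
\item If $q$ is odd and $K$ is not a parabola, then
$T=2\binom s3+2s\binom{n-s}2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (H1) we have to count, for each $3$-subset $\{g_1,g_2,g_3\}$ of $D\setminus K$,
the solutions of
\[
A_2\oplus A_3=g_1,\qquad A_3\oplus A_1=g_2,\qquad A_1\oplus A_2=g_3.
\]
With $S=A_1\oplus A_2\oplus A_3$, these equations become $A_i=S\ominus g_i$ and
$S\oplus S=g_1\oplus g_2\oplus g_3$. So there are $\tau(g_1\oplus g_2\oplus g_3)$
solutions, each consisting of three distinct points. In (a) the order of $G$ is odd,
so $\tau=1$ everywhere; moreover $n\ge3$. In (b) we get two solutions if exactly one
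or all three of the $g_i$ are external, and none otherwise.
\end{proof}

\section{Inherited parabolas}

For odd $q$ a parabola does not give an arc, by Proposition \ref{triples}(a). For
even $q$, the arcs in the next theorem were determined in \cite{OP,OPP,GS}, and the
numbers in (iv) are from \cite[Theorem 6.7]{BKNS}.

\begin{theorem}\label{parabola}
Let $q$ be even, and let $K$ be a parabola with infinite point $I$ and nucleus $N$.
\begin{enumerate}[(i)]
\item If $I,N\in D$, then $K_0$ lies on $q$ parallel new lines, with $q$ points on
each.
\item If exactly one of $I,N$ lies in $D$, then $K_0$ is an arc.
\item If $I,N\notin D$ are not conjugate, then $K_0$ is not an arc.
\item Let $I,N$ be conjugate. If $q$ is a square, then $K_0$ is an arc. Otherwise,
of the new lines through any point of $K_0$, one third are $4$-secants and the rest
are $1$-secants.
\end{enumerate}
\end{theorem}

\begin{proof}
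We have $f=M^2+L+c$, where $M$ and $L$ are independent linear forms with zeros $I$
and $N$. Thus $L_P=L$, and $\varphi=\varphi_P$ does not depend on $P$. We apply (H2)
and Lemma \ref{proj}.

In (i), $\varphi$ is constant on its domain, which has $q-1$ points. In (ii),
$\varphi(d)$ is a constant multiple of $L(d)^{q-1}$ with $L$ not rational, or of
$M(d)^{-2(q-1)}$ with $M$ not rational. Either way it is injective.

Now let $I,N\notin D$. Then $D_P=D$, and $z=M(d)^{q-1}=\bar M(d)/M(d)$ runs through
$U$ as $d$ runs through $D$. Write $L=b(\bar M+\gamma M)$ with $b\neq0$. The points
$I,N$ are conjugate exactly when $\gamma=0$, and
\[
\varphi(d)=b^{q-1}z^{-1}(z+\gamma)^{q-1}.
\]
When we expand and sum over $U$, only the constant term survives by \eqref{sum}, so
\[
\sum_{d\in D}\varphi(d)=b^{q-1}\gamma^{q-2}.
\]
An injection $D\to U$ is a bijection and has sum zero. This proves (iii). If
$\gamma=0$, then $\varphi(d)=b^{q-1}z^{-3}$. This map is injective if $3\nmid q+1$,
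that is, if $q$ is a square, and it is three-to-one otherwise.
\end{proof}

\section{Inherited hyperbolas and ellipses}\label{central}

For even $q$ these conics are excluded by Proposition \ref{triples}(a). For odd $q$
we need information on $s$. Parts (a) and (b) below are
\cite[Propositions 5.2 and 5.3]{BKNS}, while (c) takes the place of the Hasse--Weil
estimate used there.

\begin{proposition}\label{external}
Let $q$ be odd, and let $K$ be a hyperbola or an ellipse.
\begin{enumerate}[(a)]
\item If $Q$ is rational, then $s=0$ or $s=n$.
\item If $|K\cap D|=1$, then $s=(q\pm1)/2$.
\item If $s=0$, then $Q$ is rational.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $K$ in the form $Q=1$. In (a) and (b) it is a hyperbola. In the coordinates of
Lemma \ref{group} we have $Q=XY$, and the direction $(x,y)$ has label $-x/y$. All
elements of $F^*$ are squares in $E$, so $d$ is external exactly when $Q(d)$ is a
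nonzero square in $E$. This gives (a). In (b) we have $Q=M_0M$, where $M_0$ is
defined over $F$ and $M$ is not rational. By (H2) the values $M(d)$ represent
$E^*/F^*$, so $(q+1)/2$ of them are squares. Omitting the zero of $M_0$ gives (b).

For (c), let $s=0$. The case $|K\cap D|=1$ is excluded by (b), and the case
$|K\cap D|=2$ is clear. So let $K\cap D=\emptyset$. No tangent meets $D$, hence
$D_P=D$ for all $P\in K_0$. Proposition \ref{triples}(b) gives $T=0$, so every
$\varphi_P\colon D\to U$ is a bijection, and its values have sum zero. Now
$L_P=\beta(P,\cdot)$, where $\beta(V,W)=Q(V+W)-Q(V)-Q(W)$ is a nondegenerate
bilinear form. Therefore
\[
H(V)=\sum_{d\in D}\left(\frac{\beta(V,d)}{Q(d)}\right)^{q-1}
\]
vanishes on $K_0$. But $H$ is a binary form of degree $q-1$, and $K_0$ meets at
least $(q^2-1)/2>q-1$ lines of $\AG(2,q^2)$ through the origin. Hence $H=0$.

Given $e\in D$, choose $V$ with $\beta(V,\cdot)=\det(e,\cdot)$. Then
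$\beta(V,d)^{q-1}$ is $0$ for $d=e$ and $1$ for every other $d\in D$, so $H(V)=0$
reads
\[
Q(e)^{1-q}=\sum_{d\in D}Q(d)^{1-q}.
\]
The right side does not depend on $e$. Thus all values $Q(e)$ lie in one coset of
$F^*$, and $Q$ is rational by (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{triples}(a) and Theorem \ref{parabola}, only hyperbolas and
ellipses with $q$ odd remain. By Proposition \ref{triples}(b), $T=0$ if and only if
either $s=0$, or $s\in\{1,2\}$ and $n-s\le1$. By Proposition \ref{external}(c), the
first alternative is case (c). The second requires $n\le3$, so $q=3$ and $K$ meets
$D$. Here $s=1$ would force $n=2$, against Proposition \ref{external}(a). So the
second alternative is case (d).
\end{proof}

\section{Lines containing at least three points}\label{secants}

Let $a_i$ be the number of new lines with exactly $i$ points of $K_0$. When
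$K\cap D=\emptyset$, define $\psi\colon D\to U$ by $\psi(d)=Q(d)^{q-1}$. Call
$d\in D$ \emph{single} if it is the only point in its fibre, and let $k$ be the
number of single points. The last formula of the next theorem concerns the case left
open in \cite{BKNS}; the other cases are known from that paper and its sources.

\begin{theorem}\label{count}
\begin{enumerate}[(i)]
\item If $Q$ is rational, then a new line with at least three points of $K_0$ has
exactly $n$. For $n\ge3$ there is one such line in the situation of Proposition
\ref{triples}(a). For a hyperbola with $q$ odd and $n\ge3$, there are two if $s=n$
and none if $s=0$.
\item If $K$ is a hyperbola with exactly one point in $D$, then $a_3=T$, and $a_i=0$
for $i\ge4$.
\item In all other cases $a_i=0$ for $i\ge5$, $a_4=(T-a_3)/4$, and
\[
a_3=\begin{cases}
0 & \text{for a parabola, $q$ even,}\\
(q^2-1)/2 & \text{for a parabola, $q$ odd,}\\
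q(q-1)/2 & \text{for an ellipse or a hyperbola, $q$ even,}\\
s(q-1-k)+2k' & \text{for an ellipse or a hyperbola, $q$ odd.}
\end{cases}
\]
In the last line $k\in\{0,2\}$, and $k'$ is the number of external single points.
\end{enumerate}
\end{theorem}

In the second and third lines $T=\binom{q+1}3$, so $a_4$ equals $(q-3)(q^2-1)/24$
and $q(q-1)(q-2)/24$, respectively.

Call $P\in K_0$ \emph{special} if its tangent meets $D$. The idea of finding the
$3$-secants through special points comes from \cite[Lemma 9.3]{BKNS}, where
B\'ezout's theorem is used. Linear algebra is enough, for every conic and every $q$.

\begin{lemma}\label{fourth}
Let the new line $B$ contain three points $A_1,A_2,A_3$ of $K_0$. If $Q$ is
rational, then $|B\cap K|=n$. Otherwise $B\cup D$ contains at most four points of
$K$, and if it contains only three, then exactly one $A_i$ is special.
\end{lemma}

\begin{proof}
In homogeneous barycentric coordinates with respect to $A_1,A_2,A_3$, the subplane
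$B\cup D$ is $\PG(2,q)$, and $K$ has an equation
\[
c_1x_2x_3+c_2x_3x_1+c_3x_1x_2=0,\qquad c_i\in E^*.
\]
Up to a common factor, the $c_i$ are the values of $Q$ on the side vectors of the
triangle. By (H3), $Q$ is rational if and only if the $c_i$ can be taken in $F$. In
that case $K$ has $q+1$ points in $\PG(2,q)$, and $q+1-n$ of them are in $D$.

Otherwise the $c_i$ span $E$ over $F$. Up to a scalar there is then a unique
nontrivial relation $r_1c_1+r_2c_2+r_3c_3=0$ over $F$, and at most one $r_i$ is
zero. The points of $K$ other than the $A_i$ have nonzero coordinates and are given
by $\sum c_i/x_i=0$. So the only possible fourth point in $\PG(2,q)$ is
$(1/r_1:1/r_2:1/r_3)$, and it exists exactly when no $r_i$ is zero. Finally, $A_1$
is special if and only if its tangent $c_3x_2+c_2x_3=0$ is a line of $\PG(2,q)$,
that is, if and only if $r_1=0$. The same holds for $A_2$ and $A_3$.
\end{proof}

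The pairs in the next lemma are those of the classical involution defined by a
pencil of binary quadratic forms.

\begin{lemma}\label{pairs}
Suppose that $K\cap D=\emptyset$ and $Q$ is not rational. Then the fibres of $\psi$
have at most two points. For a parabola, $k=q+1$ if $q$ is even and $k=0$ if $q$ is
odd. For the other conics, $k=1$ if $q$ is even and $k\in\{0,2\}$ if $q$ is odd.
\end{lemma}

\begin{proof}
For a parabola $Q=cM^2$, so by (H2) the fibres are those of $z\mapsto z^2$ on $U$.

Otherwise write $Q=Q_1+\omega Q_2$, where $\omega\in E\setminus F$ and the forms
$Q_i=u_iX^2+v_iXY+w_iY^2$ have coefficients in $F$. They are linearly independent,
so the minors
\[
m_1=u_1v_2-u_2v_1,\qquad m_2=u_1w_2-u_2w_1,\qquad m_3=v_1w_2-v_2w_1
\]
are not all zero. The fibre through $d=(x,y)$ is the zero set of the nonzero form
\[
Q_2(d)Q_1-Q_1(d)Q_2=(yX-xY)\bigl(m_1xX+m_2(yX+xY)+m_3yY\bigr).
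\]
So it has at most two points, and $d$ is single exactly when
$m_1x^2+2m_2xy+m_3y^2=0$. This last form is not zero. For odd $q$ that is clear. For
even $q$ we have $(v_1,v_2)\ne(0,0)$, since $K$ is not a parabola, and so
$m_1=m_3=0$ would imply $m_2=0$. Hence $k\le2$, and $k\equiv q+1\pmod 2$ finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Since $T=\sum_i\binom i3a_i$, everything except the value of $a_3$ in (iii) follows
from the two lemmas and Proposition \ref{triples}.

In (iii), $Q$ is not rational and $K\cap D=\emptyset$. By Lemma \ref{fourth}, each
$3$-secant contains exactly one special point. Let $P$ be special, with tangent
direction $d\in D$. Then $L_P$ is rational, so $\varphi_P$ is a constant multiple of
$1/\psi$ on $D_P=D\setminus\{d\}$. By Lemmas \ref{proj} and \ref{pairs}, the
$3$-secants through $P$ correspond to those of the $(q+1-k)/2$ two-point fibres of
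$\psi$ that avoid $d$. Therefore
\[
a_3=\frac{q-1-k}{2}\sum_{d\in D}\tau(d)+\sum_{d\text{ single}}\tau(d).
\]
In the first line of the formula, $k=q+1$ and the two terms cancel. In the second
and third lines $\tau=1$, with $k=0$ and $k=1$ respectively. In the last line the
two sums are $2s$ and $2k'$.
\end{proof}

\begin{remark}
Question 8.3 of \cite{BKNS} asks for the last value of $a_3$ as a function of $q$
and $s$. Such a function exists for ellipses, but not for hyperbolas. To see this,
recall that two points of $D\setminus K$ are of the same type (external or internal)
if and only if the quotient of their $Q$-values is a square in $E$
\cite[Theorem 8.17]{Hir}. In particular, points in the same fibre of $\psi$ have the
same type, so $s\equiv k'\pmod2$.
\begin{enumerate}[(i)]
\item Let $K$ be an ellipse. If $k=0$, then $s$ is even. If $k=2$, take the single
points as the basis of $F^2$. Then $m_1=m_3=0\neq m_2$, which forces $Q=uX^2+wY^2$.
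As $Q$ is irreducible, $u/w$ is a non-square in $E$, so $k'=1$ and $s$ is odd. Hence
\[
a_3=s(q-1)\ \text{ if $s$ is even},\qquad a_3=s(q-3)+2\ \text{ if $s$ is odd}.
\]
\item Let $q\equiv3\pmod4$, $i^2=-1$ and $Q=X^2+iY^2$. An element of $E$ is a square
exactly when its norm is a square in $F$. The norm of $Q(0,1)=i$ is $1$, and that of
$Q(1,y)$ is $1+y^4$. For the quadratic character $\chi$ of $F$ we have
$\sum_y\chi(1+y^4)=\sum_y\chi(1+y^2)=-1$. So exactly half of the values $Q(d)$,
$d\in D$, are squares. If $\delta\in E$ is a non-square, the hyperbolas $Q=1$ and
$Q=\delta$ therefore both have $s=(q+1)/2$. Their single points are $(1,0)$ and
$(0,1)$, with $k'=2$ for the first hyperbola and $k'=0$ for the second. So their
values of $a_3$ differ by $4$.
\end{enumerate}
\end{remark}

\end{document}
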